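# The response of intermittent maps is quasi-analytic but nowhere analytic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\rho_\alpha$ be the invariant probability density of the Liverani–Saussol–Vaienti map with exponent $\alpha$. Baladi and Todd proved that $\alpha\mapsto\rho_\alpha\in L^p$ is $C^1$ on $[0,1/p)$. We prove that it is $C^\infty$ there, with a response formula of every order, and that at every $\alpha\in(0,1/p)$
$$\limsup_{k\to\infty}\frac1{\log k}\left(\frac{\|\partial_\alpha^k\rho_\alpha\|_{L^p}}{k!}\right)^{1/k}=\frac1{\pi\alpha}.$$
The dependence is quasi-analytic but nowhere analytic. The same law holds in the infinite measure regime. Averages of observables that are analytic near the neutral point are analytic on $(0,1]$, whereas averages of generic $C^\infty$ observables are nowhere analytic.

## 1. Introduction

For $\alpha\ge0$, consider the map of [LSV],
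$$T_\alpha(x)=\begin{cases}f_\alpha(x):=x\,(1+(2x)^\alpha),&0\le x<1/2,\\ 2x-1,&1/2\le x\le1.\end{cases}$$
With $g_\alpha=f_\alpha^{-1}$, its transfer operator is $\mathcal L_\alpha=\mathcal N_\alpha+\mathcal B$, where
$$\mathcal N_\alpha v=g_\alpha'\cdot v\circ g_\alpha,\qquad \mathcal Bv(x)=\tfrac12v\big(\tfrac{1+x}2\big).$$

We use two classical facts [Th, LSV]. First, $T_\alpha$ has an absolutely continuous $\sigma$-finite invariant measure, unique up to a scalar and finite exactly when $\alpha<1$. Second, $T_\alpha$ is exact, so that $\|\mathcal L_\alpha^nv\|_{L^1}\to0$ whenever $v\in L^1$ and $\int v=0$.

Let $h_\alpha$ be the invariant density with $\int_{1/2}^1h_\alpha=1$. For $\alpha<1$ put
$$Z(\alpha)=\int_0^1h_\alpha,\qquad \rho_\alpha=\frac{h_\alpha}{Z(\alpha)},\qquad \mathcal R_\psi(\alpha)=\int_0^1\psi\rho_\alpha\,dx .$$
Let $\mathcal X_b$ be the Banach space of continuous functions on $(0,1]$ with finite norm $\sup x^b|v(x)|$. It embeds in $L^p$ when $b<1/p$.

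### Previously known results

* Baladi and Todd [BT] proved that $\alpha\mapsto\rho_\alpha\in L^p$ is $C^1$ on $[0,1/p)$ and gave a linear response formula. Korepanov [Ko] proved linear response on $(0,1)$ by inducing.
* Bahsoun and Saussol [BS] proved differentiability of $\alpha\mapsto h_\alpha\in\mathcal X_b$ on $(0,b)$, which includes infinite measures.
* Arima [Ar] proved that $\mathcal R_\psi$ has a one-sided derivative at $\alpha=1$ when $\psi$ is Hölder.
* Korepanov, Wei and Wormell [KWW] proved that $h_\alpha$ is analytic in $x\in(0,1]$ for fixed $\alpha$.

First-order response has also been extended to other intermittent systems [Le, Et, DGS, AB]. Baladi and Todd suggested that higher derivatives should exist, and the question is raised again, for random maps, in [DL]. I know of no earlier result beyond first order for this family.

### New results

A $C^\infty$ curve $v$ in a Banach space is of *Denjoy class* on an interval if, on each compact subinterval,
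$$\|v^{(k)}\|\le C^{k+1}k!\,(\log(k+2))^k\qquad(k\ge0).$$
Since $\sum 1/(k\log k)=\infty$, the Denjoy–Carleman theorem [Hö, Theorem 1.3.8] shows that this class is *quasi-analytic*: such a curve is determined by its Taylor series at any one point. Put
$$\Lambda(v,a)=\limsup_{k\to\infty}\frac1{\log k}\left(\frac{\|v^{(k)}(a)\|}{k!}\right)^{1/k}.$$
If $v$ is analytic at $a$, then $\Lambda(v,a)=0$.

**Theorem A.** *Let $1\le p<\infty$ and $b>0$.*

1. *The curve $\alpha\mapsto\rho_\alpha\in L^p$ is $C^\infty$ on $[0,1/p)$. For every $k\ge1$, with convergence in $L^p$,*
$$\partial_\alpha^k\rho_\alpha=\sum_{n\ge0}\mathcal L_\alpha^n\sum_{j=1}^k\binom kj(\partial_\alpha^j\mathcal N_\alpha)\,\partial_\alpha^{k-j}\rho_\alpha. \tag{1.1}$$
2. *It is of Denjoy class on $(0,1/p)$, and*
$$\Lambda(\rho,a)=\frac1{\pi a}\qquad\text{for every }a\in(0,1/p).$$
*In particular it is quasi-analytic and nowhere analytic.*
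3. *The curve $\alpha\mapsto h_\alpha\in\mathcal X_b$ is $C^\infty$ on $[0,b)$ and of Denjoy class on $(0,b)$, with $\Lambda(h,a)=1/(\pi a)$ for every $a\in(0,b)$.*

We have $(\partial_\alpha\mathcal N_\alpha)v=-(X_\alpha\mathcal N_\alpha v)'$ with $X_\alpha=(\partial_\alpha f_\alpha)\circ g_\alpha$. So the case $k=1$ of (1.1) is the formula of [BT].

**Theorem B.**

1. *If $\psi\in L^q$ with $1<q\le\infty$, then $\mathcal R_\psi$ is $C^\infty$ on $[0,1-1/q)$ and of Denjoy class on $(0,1-1/q)$.*
2. *Suppose $\psi\in L^1$ and $\psi(x)=\psi(0)+O(x^\eta)$ as $x\to0$, for some $\eta>0$. Set $\mathcal R_\psi(1)=\psi(0)$. Then $\mathcal R_\psi$ is $C^\infty$ on $[0,1]$ and of Denjoy class on $(0,1]$.*
3. *If $\psi\in L^1$ agrees near $0$ with a convergent power series, then $\mathcal R_\psi$ extends holomorphically to a neighbourhood of $(0,1]$. So does the Lyapunov exponent $\int\log T_\alpha'\,\rho_\alpha\,dx$.*
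4. *For a residual set of $\psi\in C^\infty[0,1]$, the function $\mathcal R_\psi$ is analytic at no point of $(0,1)$.*

For example, the invariant probability of a fixed Borel set is determined for all $\alpha\in(0,1)$ by its response coefficients at a single parameter in $(0,1)$.

### Method

Write $x=\frac12e^{-s}$. For small $x$, the function $\alpha\mapsto h_\alpha(x)$ is holomorphic in a disc of radius about $\pi/s$. At that distance $(2x)^\alpha$ reaches the negative axis. A truncated expansion shows that the $k$th derivative feels this obstruction only when $s\lesssim(\log k)/\alpha$. This gives the upper bound. For the lower bound, we show that two natural solutions of the invariance equation differ by an exponentially small but nonzero amount.

Inducing is used for response in [Ko, BS]. Holomorphic function spaces and Fatou coordinates are used for these maps in [KWW]. The orbit estimates and Fatou coordinates below are standard in parabolic dynamics [Mi, §10], and the comparison of incoming and outgoing solutions follows the idea of the Écalle–Voronin invariants [Vo]. We prove the versions we need.

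## 2. Complex orbits near the neutral point

We treat $t=(2x)^\alpha$ as an independent variable. The map
$$F_\alpha(x,t)=\big(x(1+t),\ t(1+t)^\alpha\big)$$
is holomorphic and invertible for small $|t|$. For $n\in\mathbb Z$ set, when defined,
$$z_n=(x_n,t_n)=F_\alpha^{-n}(x,t),\qquad J_0=1,\qquad J_{n-1}=(1+(1+\alpha)t_n)J_n.$$
The curve $t=(2x)^\alpha$ is invariant, with the logarithm continued along orbits. On it, $x_n=g_\alpha^n(x)$ and $J_n=dx_n/dx$.

Fix $a>0$ and $\epsilon\in(0,\pi/2)$. For small $r\in(0,a/2)$ let
$$\Omega^\pm=\{(\alpha,x,t)\in\mathbb C^3:\ |\alpha-a|<r,\ |x|<r,\ 0<|t|<r,\ |\arg(\pm t)|<\pi-\epsilon\}.$$
Constants in estimates on $\Omega^\pm$ may depend on $a$ and $\epsilon$. They remain valid when $r$ is decreased.

**Lemma 1.** *For small $r$ and $\pm n\ge0$, the functions $z_n$ and $J_n$ are holomorphic on $\Omega^\pm$. With $d_n=(1+|nt|)^{-1}$ and $\nu=\operatorname{Re}(1/\alpha)$,*
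$$|t_n|\asymp|t|d_n,\qquad |x_n|\le C|x|d_n^{\nu},\qquad |J_n|\le Cd_n^{1+\nu}.$$
*In particular $|t|\sum_{\pm n\ge0}|J_n|\le C$, and $J_n/t_n\to0$ as $n\to\pm\infty$.*

*Proof.* Put $u_n=1/t_n$. Then $u_{n-1}=u_n(1+1/u_n)^{-\alpha}$, so
$$u_{n+1}=u_n+\alpha-\frac{\alpha(\alpha+1)}{2u_n}+O(u_n^{-2}). \tag{2.1}$$
Let $\kappa=\sin(\epsilon/2)$. For real $y$ with $\pm y\ge0$ we have $|u_0+ay|\ge\kappa(|u_0|+a|y|)$. As long as $|u_n|\ge\kappa/(2r)$, the next step is $\pm a+O(r)$. For small $r$, induction therefore gives
$$|u_n-u_0-an|\le\tfrac12\kappa a|n|,\qquad |u_n|\ge\tfrac12\kappa(|u_0|+a|n|). \tag{2.2}$$
This proves the estimate on $t_n$.

The orbit lies in the convex set $\{u_0+ay+w:\pm y\ge0,\ |w|\le\kappa a|y|/2\}$, which omits $0$. On this set, $\log(u/u_0)$ has a branch that vanishes at $u_0$ and has imaginary part bounded by $\pi$. Let $\ell_n$ be its value at $u_n$. Then $\ell_n-\ell_{n-1}=\alpha\log(1+t_n)$, so $x_n=xe^{-\ell_n/\alpha}$.

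Finally, $1+(1+\alpha)t=(1+t)^{1+\alpha}e^{O(t^2)}$ and $\sum|t_n|^2\le C|t|$. Hence $J_n=\exp(-(1+1/\alpha)\ell_n+O(t))$. The remaining estimates follow. ∎

## 3. The induced operator

Fix $L\ge1$, let $0\le\alpha\le L$, and put $V=\{x\neq0:|\arg x|<\pi/(2L)\}$.

For $y\in V$, the number $\tau=(2y)^\alpha$ has positive real part, and $\arg(1+\tau)$ lies between $0$ and $\alpha\arg y$. Hence
$$\operatorname{Re}f_\alpha'(y)>0,\qquad |f_\alpha(y)|\ge|y|,\qquad |\arg f_\alpha(y)|\ge|\arg y|.$$
The first inequality makes $f_\alpha$ injective on the convex set $V$. The other two show that the nonempty open set $f_\alpha(V)\cap V$ is closed in $V$. So $g_\alpha$ extends to a holomorphic map $V\to V$. Since $|1+(1+\alpha)\tau|\ge|1+\tau|$,
$$|\arg g_\alpha(x)|\le|\arg x|,\qquad |g_\alpha'(x)|\le|g_\alpha(x)|/|x|\le1. \tag{3.1}$$
If $|\arg x|\le\theta<\pi/(2L)$, then also
$$|x|\ge|g_\alpha(x)|\,\big(1+\cos(L\theta)\,|g_\alpha(x)|^\alpha\big). \tag{3.2}$$
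Thus $g_\alpha^n\to0$ locally uniformly on $V$.

Let $D$ be the open complex $\frac3{4L}$-neighbourhood of $[0,1]$, and let $\mathcal H$ be the Banach space of bounded holomorphic functions on $D$. The compact set $E=\frac12(1+\overline D)$ lies in $V\cap\{|\arg x|\le3\pi/(8L)\}$. Put $\gamma_n(x)=g_\alpha^n(\frac{1+x}2)$, and define
$$G_\alpha=\sum_{n\ge0}\mathcal N_\alpha^n,\qquad P_\alpha v=\mathcal BG_\alpha v=\sum_{n\ge0}\gamma_n'\cdot v\circ\gamma_n,\qquad \Gamma_\alpha v=v-P_\alpha v+\int_0^1v .$$
By (3.1), $|\gamma_n'|\le1/2$ on $D$. Therefore $\gamma_n(D)$ lies in the $\frac3{8L}$-neighbourhood of $[0,1]$.

**Lemma 2.** *For $0\le\alpha\le L$, the operator $\Gamma_\alpha$ is invertible on $\mathcal H$. The function $\phi_\alpha=\Gamma_\alpha^{-1}1$ is positive on $[0,1]$, and*
$$h_\alpha=G_\alpha\phi_\alpha,\qquad \mathcal Bh_\alpha=\phi_\alpha,\qquad \int_0^1\phi_\alpha=1. \tag{3.3}$$
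*Near each $a\in(0,L)$, the map $\alpha\mapsto\phi_\alpha\in\mathcal H$ extends holomorphically. For every $\delta>0$, the function $(\alpha,x)\mapsto h_\alpha(x)$ extends holomorphically to a neighbourhood of $\{a\}\times[\delta,1]$.*

*Proof.* Let $a\in(0,L]$ and let $E'\subset V$ be compact. Choose $n_0$ so that $(a,y,(2y)^a)\in\Omega^+$ for all $y\in g_a^{n_0}(E')$. Apply the implicit function theorem to the first $n_0$ iterates and Lemma 1 to the rest. All the functions $g_\alpha^n(x)$ then extend holomorphically to one neighbourhood of $\{a\}\times E'$, on which
$$|g_\alpha^n|\le C(1+n)^{-\nu},\qquad |(g_\alpha^n)'|\le C(1+n)^{-1-\nu}. \tag{3.4}$$
In particular $g_\alpha^n\to g_a^n$ as $\alpha\to a$, uniformly in $n$ and on $E'$.

Take $E'=E$. For complex $\alpha$ near $a$, all the sets $\gamma_n(D)$ lie in one compact subset of $D$, and $\sum_n\sup_D|\gamma_n'|$ converges uniformly. Thus $P_\alpha$ is holomorphic in $\alpha$, and it is compact by Montel's theorem. The operator $P_0$ is also compact, since $g_0(x)=x/2$.

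Now let $\alpha$ be real. The intervals $\gamma_n[0,1]$ tile $(0,1]$, so $P_\alpha$ preserves $\int_0^1$. Suppose $v\in C[0,1]$ is real and $P_\alpha v=v$. Then $|v|\le P_\alpha|v|$, and the two sides have equal integrals. Hence the positive and negative parts of $v$ are also fixed. A nonnegative fixed function that vanishes at $x$ vanishes at all the points $\gamma_{n_1}\circ\dots\circ\gamma_{n_k}(x)$, and these are dense. So $v$ is strictly positive, strictly negative, or zero.

If $\Gamma_\alpha v=0$, integration gives $\int v=0$, and so $P_\alpha v=v$. Applying the preceding paragraph to the real and imaginary parts of $v|_{[0,1]}$ gives $v=0$. By the Fredholm alternative, $\Gamma_\alpha$ is invertible.

In the same way, $\Gamma_\alpha\phi_\alpha=1$ gives $\int\phi_\alpha=1$, $P_\alpha\phi_\alpha=\phi_\alpha$ and $\phi_\alpha>0$. The function $h=G_\alpha\phi_\alpha$ satisfies $\mathcal Bh=\phi_\alpha$, so $\mathcal L_\alpha h=\mathcal N_\alpha h+\phi_\alpha=h$ and $\int_{1/2}^1h=1$. Thus $h=h_\alpha$.

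Holomorphy of $\phi_\alpha$ follows from that of $\Gamma_\alpha^{-1}$. Holomorphy of $h_\alpha(x)$ then follows from (3.4) with $E'=[\delta,1]$. ∎

By (3.3), $\phi_\alpha$ does not depend on $L$. When working near $a$ we take $L>a$. Taking $L=1$ shows that $\phi_1$ is holomorphic on $|x|<3/4$.

## 4. The density near the neutral point

By Lemmas 1 and 2, the series
$$H^+(\alpha,x,t)=\sum_{n\ge0}J_n\phi_\alpha(x_n),\qquad H^-(\alpha,x,t)=-\sum_{n<0}J_n\phi_\alpha(x_n)$$
are holomorphic on $\Omega^+$ and $\Omega^-$ respectively, and $|tH^\pm|\le C$. By (3.3),
$$h_\alpha(x)=H^+(\alpha,x,(2x)^\alpha) \tag{4.1}$$
for real $\alpha$ near $a$ and small $x>0$. We use (4.1) to extend $h_\alpha(x)$ to complex arguments.

**Lemma 3.** *There is a constant $A$ such that, for every $N\ge1$, there is a polynomial $K_N(x,t)$ with coefficients holomorphic in $|\alpha-a|<r$ and with the following property. If $w:=A(|x|+N|t|)\le1$, then $|K_N|\le A$. If also $(\alpha,x,t)\in\Omega^\pm$, then*
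$$|tH^\pm-K_N|\le Aw^N.$$
*The polynomial is the same for both signs, and $K_1=\phi_\alpha(0)$.*

*Proof.* For functions holomorphic near $(0,0)$ define
$$\mathcal DK=\frac{(1+(1+\alpha)t)(1+t)^{-\alpha}\,K\circ F_\alpha-K}{t},$$
$$\mathcal S^+K=t\sum_{n\ge1}J_nK(z_n),\qquad \mathcal S^-K=-t\sum_{n\le0}J_nK(z_n).$$
We have
$$J_n\,(\mathcal DK)(z_n)=\frac{J_{n-1}K(z_{n-1})}{t_{n-1}}-\frac{J_nK(z_n)}{t_n}.$$
Since $J_n/t_n\to0$, telescoping gives $\mathcal S^\pm\mathcal DK=K$. Also $tH^\pm=\mathcal S^\pm\Phi$, where
$$\Phi(x,t)=(1+(1+\alpha)t)\,\phi_\alpha(x(1+t)).$$
We will solve $\mathcal DK=\Phi$ up to order $N$.

On monomials, $\mathcal D(x^jt^m)=x^jt^{m-1}W_{jm}(t)$, where
$$W_{jm}(t)=(1+(1+\alpha)t)(1+t)^{j+\alpha(m-1)}-1.$$
Put $n=1+j+m$. Then $W_{jm}(0)=0$, and $\lambda_{jm}:=W_{jm}'(0)=1+j+\alpha m$ satisfies $|\lambda_{jm}|\ge\max(1,cn)$. Moreover $|W_{jm}|\le C$ on $|t|\le1/(2n)$. By Cauchy's estimates,
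$$\mathcal D(x^jt^m)=\lambda_{jm}x^jt^m\Big(1+\sum_{l\ge1}e_{jml}t^l\Big),\qquad |e_{jml}|\le C(2n)^l. \tag{4.2}$$

Use the norm
$$\Big\|\sum q_{jm}x^jt^m\Big\|=\sum|q_{jm}|\,c_0^{\,j}(c_0/N)^m.$$
Let $\Pi$ be the projection onto the space $\mathcal P$ of polynomials of total degree less than $N$. Let $\mathcal D_0$ be the diagonal operator with entries $\lambda_{jm}$. By (4.2), we can fix $c_0>0$, independent of $N$ and $\alpha$, so that
$$\|\Phi\|\le C,\qquad \|\mathcal D\mathcal D_0^{-1}Q-Q\|\le\tfrac12\|Q\|\quad(Q\in\mathcal P).$$
A Neumann series gives $Q\in\mathcal P$, holomorphic in $\alpha$, with $\Pi\mathcal D\mathcal D_0^{-1}Q=\Pi\Phi$ and $\|Q\|\le2\|\Phi\|$. Set $K_N=\mathcal D_0^{-1}Q$. Then $\|K_N\|\le2\|\Phi\|$, and $K_1=\Phi(0,0)=\phi_\alpha(0)$.

The error $\mathcal E=\Phi-\mathcal DK_N$ has norm at most $4\|\Phi\|$ and contains only monomials of degree at least $N$. Hence
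$$|\mathcal E(x,t)|\le C\big((|x|+N|t|)/c_0\big)^N\qquad\text{if }|x|+N|t|\le c_0.$$
By Lemma 1, $|x_n|+N|t_n|\le C(|x|+N|t|)$ and $|t|\sum|J_n|\le C$. Since $tH^\pm-K_N=\mathcal S^\pm\mathcal E$, the lemma follows. ∎

Decrease $r$ so that $Ar\le1/4$, and take $N=\lfloor1/(4A|t|)\rfloor$. Then $w\le1/2$, and we obtain
$$|H^+-H^-|\le Ce^{-c/|t|}\qquad\text{on }\Omega^+\cap\Omega^-. \tag{4.3}$$
Taking $N=1$ gives
$$tH^\pm=\phi_\alpha(0)+O(|x|+|t|)\qquad\text{on }\Omega^\pm. \tag{4.4}$$
In particular $h_\alpha(x)\asymp x^{-\alpha}$ on $(0,1]$.

## 5. The upper bound

Write
$$M_k(\sigma)=(\sigma\log(k+2))^k,\qquad c_k(\beta,x)=\frac1{k!}\,\partial_\alpha^kh_\alpha(x)\big|_{\alpha=\beta}.$$

**Proposition 4.** *Let $b>a>0$ and $\sigma>1/(\pi a)$. There are $C,\delta>0$ such that, for all $k\ge0$ and all real $\beta$ with $|\beta-a|<\delta$,*
$$|c_k(\beta,x)|\le C|x|^{-b}M_k(\sigma).$$
*This holds for $x\in(0,1]$. It also holds in the sector $0<|x|<\delta$, $|\arg x|<\delta$, where $c_k(\beta,\cdot)$ is holomorphic.*

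*Proof.* Choose $\epsilon\in(0,1)$ and $a'\in(0,a)$ with $\sigma a'(\pi-2\epsilon)\ge1$. Take $r$ so small that $a'<a-r$ and $a+r<b$.

Let $x=\frac12e^{-s}$ lie in the sector. Then $|\operatorname{Im}s|<\delta$, and $\operatorname{Re}s$ is large if $\delta$ is small. For $|\alpha-a|<r$, the number $t=e^{-\alpha s}$ satisfies
$$|t|^{-1}\le C|x|^{-b},\qquad |t|\le Ce^{-(a-r)|s|}.$$
If $|\alpha-\beta|\le(\pi-2\epsilon)/|s|$, then $|\operatorname{Im}(\alpha s)|\le\pi-2\epsilon+\beta\delta<\pi-\epsilon$. So $(\alpha,x,t)\in\Omega^+$. Cauchy's estimate applied to (4.1) gives
$$|c_k(\beta,x)|\le C|x|^{-b}\Big(\frac{|s|}{\pi-2\epsilon}\Big)^k.$$
This is the required bound if $k=0$ or if $a'|s|\le\log(k+2)$.

Otherwise $1\le k<e^{a'|s|}$. On the whole disc $|\alpha-a|<r$ we then have
$$A(|x|+k|t|)\le Ce^{-c|s|}\le1/|s|,$$
provided $\delta$ is small, independently of $k$. Apply Lemma 3 with $N=k$ and split
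$$h_\alpha(x)=K_k/t+(H^+-K_k/t).$$
The first term is holomorphic and bounded by $C|x|^{-b}$ on $|\alpha-\beta|\le r/2$. The second is holomorphic and bounded by $C|x|^{-b}|s|^{-k}$ on $|\alpha-\beta|\le1/|s|$. Therefore
$$|c_k(\beta,x)|\le C|x|^{-b}\big((2/r)^k+1\big)\le C'|x|^{-b}M_k(\sigma).$$

On the remaining compact part of $(0,1]$, Lemma 2 gives $|c_k(\beta,x)|\le C^{k+1}$ for $\beta$ close enough to $a$. This also suffices. ∎

By Taylor's formula, these bounds show that $\alpha\mapsto h_\alpha\in\mathcal X_b$ is $C^\infty$ on $(0,b)$. They also show that it is of Denjoy class there, with $\Lambda(h,a)\le1/(\pi a)$.

## 6. The lower bound

### 6.1. The two solutions differ

For $u$ in the upper half-plane put $\xi(u)=\frac12u^{-1/\alpha}$, and define
$$\Delta(\alpha,u)=(H^+-H^-)(\alpha,\xi(u),1/u)=\sum_{n\in\mathbb Z}J_n\phi_\alpha(x_n).$$
For each $a>0$ and $\epsilon\in(0,\pi/2)$, this function is holomorphic on a domain
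$$W(a,\epsilon)=\{|\alpha-a|<r,\ |u|>R_0,\ \epsilon<\arg u<\pi-\epsilon\}.$$
It is $O(e^{-c|u|})$ there, by (4.3). The definitions agree on overlaps.

**Lemma 5.** *The function $\Delta$ does not vanish identically on any $W(a,\epsilon)$.*

*Proof.* By the identity theorem, vanishing identically on $W(a,\epsilon)$ is a property independent of $\epsilon$ and locally constant in $a\in(0,\infty)$. It therefore suffices to prove $\Delta(1,\cdot)\not\equiv0$.

For $\alpha=1$ we have $f(x)=x+2x^2$ and $g(x)=\frac14(\sqrt{1+8x}-1)$. Recall that $\phi=\phi_1$ is holomorphic on $|x|<3/4$. Consider
$$h^+=\sum_{n\ge0}(g^n)'\,\phi\circ g^n,\qquad h^-=-\sum_{n\ge1}(f^n)'\,\phi\circ f^n.$$
These are the functions $H^\pm(1,x,2x)$. We compare them near $x=-1/2$.

Let $U=\{|x|<2/3,\ \operatorname{Im}x<0\}$. On $U$ we have $\operatorname{Im}g<0$ and $|2g|\le|1+2g|$. Since $x=g(1+2g)$, it follows that $|2g|^2\le|2x|$ and $|\arg g|\le|\arg x|$. In particular $g(U)\subset U$.

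The iterates $g^n$ tend to $0$ on $U\cap\{\operatorname{Re}x>0\}$. By Vitali's theorem they do so locally uniformly on $U$. Lemma 1 now shows that $h^+$ is holomorphic on $U$. Moreover $h^+=\phi+g'\cdot h^+\circ g$. As $x\to-1/2$ in $U$, we have $g(x)\to\frac14(-1-i\sqrt3)\in U$, and $g'$ stays bounded. So $h^+$ is bounded near $-1/2$ in $U$.

On the other hand, $f$ maps $I=(-1/2,0)$ into itself, and $f^n\to0$ on $I$. By Lemma 1, $h^-$ is holomorphic on the union $U'$ of the sector $\{x:(1,x,2x)\in\Omega^-\}$ and small discs centred at the points of $I$. It satisfies $h^-=f'\cdot(h^--\phi)\circ f$ on $I$. As $x\downarrow-1/2$, we have $f(x)\uparrow0$ and $f'(x)\to-1$. Since $\phi(0)>0$, (4.4) gives $|h^-(x)|\to\infty$.

If $\Delta(1,\cdot)\equiv0$, then $h^+=h^-$ on the connected set $U\cap U'$, whose closure contains $I$. This contradicts their behaviour at $-1/2$. ∎

**Lemma 6.** *For every $a>0$ there is an integer $m\ge1$ such that, for every $\theta\in(0,\pi)$,*
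$$\lim_{s\to+\infty}e^{-as}\log\big|\Delta(a+i\theta/s,\ e^{as+i\theta})\big|=-\frac{2\pi m\sin\theta}a .$$

*Proof.* Let $u_n$ be the orbit of $u_0=u$. By (2.1),
$$e(u):=\frac{u_1-u}\alpha+\frac{\alpha+1}{2\alpha}\log\frac{u_1}u-1=O(u^{-2}).$$
By Lemma 1, the Fatou coordinate
$$\Psi_\alpha(u)=\frac u\alpha+\frac{\alpha+1}{2\alpha}\log u+\sum_{n\ge0}e(u_n)$$
is holomorphic on $W(a,\epsilon)$, and the sum is $O(1/|u|)$. It satisfies $\Psi_\alpha(u_1)=\Psi_\alpha(u)+1$. By Cauchy's estimate, $\Psi_\alpha'(u)=1/\alpha+O(1/|u|)$ in smaller sectors.

First take $\epsilon=\pi/8$. Let $w$ lie in the half-strip $|\operatorname{Re}w|<2$, $\operatorname{Im}w>Y$, with $Y$ large. By Rouché's theorem, the equation $\Psi_\alpha(u)=w$ has a unique solution $u(w)$ in $|u-\alpha w|<|\alpha w|/4$. This solution is holomorphic in $(\alpha,w)$ and equals $\alpha w+O(\log|w|)$. By uniqueness, $u(w+1)=(u(w))_1$ whenever $w$ and $w+1$ are both in the half-strip.

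Shifting the series for $\Delta$ gives $\Delta(\alpha,u)=J_1\Delta(\alpha,u_1)$. Also $\xi(u_1)=x_1$ and $J_1=dx_1/dx$. Hence
$$p(\alpha,w)=\Delta(\alpha,u(w))\,\frac d{dw}\xi(u(w))$$
is $1$-periodic in $w$, and so extends to $\operatorname{Im}w>Y$. By (4.3), it tends to $0$ uniformly as $\operatorname{Im}w\to\infty$. Thus
$$p(\alpha,w)=\sum_{j\ge1}p_j(\alpha)e^{2\pi ijw}$$
with holomorphic coefficients. By Lemma 5, there is a least $m$ with $p_m\not\equiv0$. As $\operatorname{Im}w\to\infty$, uniformly in $\alpha$,
$$p(\alpha,w)=e^{2\pi imw}\big(p_m(\alpha)+O(e^{-2\pi\operatorname{Im}w})\big). \tag{6.1}$$

Now fix $\theta$ and take $\epsilon<\min(\theta,\pi-\theta)$. Shrink $r$ and enlarge $R_0$ so that $\operatorname{Im}\Psi_\alpha>Y$ on $W(a,\epsilon)$. By the identity theorem, on this domain
$$\Delta(\alpha,u)\,\xi'(u)=p(\alpha,\Psi_\alpha(u))\,\Psi_\alpha'(u). \tag{6.2}$$
Take $\alpha=a+i\theta/s$ and $u=e^{as+i\theta}$. Then
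$$\operatorname{Im}\Psi_\alpha(u)=a^{-1}e^{as}(\sin\theta+o(1)),\qquad \log|\Psi_\alpha'(u)/\xi'(u)|=O(s).$$
Moreover $|p_m(\alpha)|\asymp s^{-d}$, where $d\ge0$ is the finite order of vanishing of $p_m$ at $a$. So the error term in (6.1) is negligible, and (6.2) gives the limit. ∎

The proof allows $\Delta(a,\cdot)$ to vanish identically for the given $a$. This is why Theorem A has no exceptional parameters.

### 6.2. Growth of the Taylor coefficients

**Proposition 7.** *Let $a>0$ and $0<\sigma<1/(\pi a)$. There is no constant $M$ such that*
$$|c_k(a,x)|\le Mx^{-M}M_k(\sigma)\qquad\text{for all }k\ge0\text{ and }0<x<1/M. \tag{6.3}$$

*Proof.* Suppose (6.3) holds. For large real $s$ put $x=\frac12e^{-s}$, $R=e^{as}$, and
$$H_s^\pm(\zeta)=H^\pm\big(a+\zeta/s,\ x,\ e^{-\zeta}/R\big).$$
On any fixed compact subset of $\{|\operatorname{Im}\zeta|<\pi\}$, the function $H_s^+$ is holomorphic and $O(R)$ for large $s$. The same holds for $H_s^-$ on compact subsets of $\{0<\operatorname{Im}\zeta<2\pi\}$. By (4.1), the Taylor series of $H_s^+$ at $0$ is $\sum_kc_k(a,x)(\zeta/s)^k$.

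Choose $\eta>0$ and $\varrho>\pi$ with $\sigma a(1+\eta)\varrho<1$, and let
$$Q_s(\zeta)=\sum_{k\le R^{1+\eta}}c_k(a,x)(\zeta/s)^k.$$
For large $s$, every $k$ in this sum satisfies $\sigma\varrho\log(k+2)\le s$. So (6.3) gives, for some $M'$,
$$|Q_s|\le R^{M'}\qquad\text{on }|\zeta|\le\varrho. \tag{6.4}$$
For fixed $\theta<\theta'<\pi$, Cauchy's estimate on $|\zeta|=\theta'$ gives
$$|H_s^+-Q_s|\le CR\,(\theta/\theta')^{R^{1+\eta}}\qquad\text{on }|\zeta|\le\theta. \tag{6.5}$$

Consider $Q_s-H_s^-$ on the fixed convex domain
$$\mathcal U=\{|\zeta|<\varrho,\ 1<\operatorname{Im}\zeta<4\}.$$
By (6.4), it is bounded there by a power of $R$. On the disc $|\zeta-2i|\le1/2$ it is at most $e^{-cR}$, by (4.3) and (6.5). The closed segment $[2i,\pi i]$ is a compact subset of $\mathcal U$. The two-constants theorem therefore gives $c'>0$ such that, for large $s$,
$$|Q_s-H_s^-|\le e^{-c'R}\qquad\text{on }[2i,\pi i].$$
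Combining this with (6.5), for each $\theta\in[2,\pi)$ we obtain
$$\limsup_{s\to\infty}R^{-1}\log|H_s^+(i\theta)-H_s^-(i\theta)|\le-c',$$
where $c'$ does not depend on $\theta$.

The difference on the left is $\Delta(a+i\theta/s,e^{as+i\theta})$. So Lemma 6 gives $2\pi m\sin\theta\ge ac'$. This is false for $\theta$ close to $\pi$. ∎

**Proposition 8.** *Fix $a>0$, and put $I_\psi(\alpha)=\int\psi h_\alpha$. Then $\Lambda(h,a)\ge1/(\pi a)$ in $\mathcal X_b$ for every $b>a$. If $a<1$, then $\Lambda(I_\psi,a)\ge1/(\pi a)$ for a residual set of $\psi\in C^\infty[0,1]$.*

*Proof.* The first assertion is immediate from Proposition 7.

For the second, fix $\sigma<1/(\pi a)$ and write $c_k=c_k(a,\cdot)$. Suppose that the set of $\psi$ for which $\int\psi c_k=O(M_k(\sigma))$ is not meagre. By the Banach–Steinhaus theorem in the Fréchet space $C^\infty[0,1]$, there are $C$ and $l$ with
$$\Big|\int\psi c_k\Big|\le C\|\psi\|_{C^l}M_k(\sigma)\qquad\text{for all }\psi\text{ and }k. \tag{6.6}$$
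Apply Proposition 4 with $b=1$ and $\sigma_1=2/(\pi a)$. For small $x>0$, the function $c_k$ is then holomorphic and bounded by $Cx^{-1}M_k(\sigma_1)$ on $|z-x|\le\delta x/2$.

Choose $\kappa\in(0,1)$ with $\sigma':=\sigma\kappa^{-l-1}<1/(\pi a)$, and then $n$ with $\kappa^n\sigma_1\le\sigma'$. Take $\chi\in C_c^\infty(-1,1)$ with integral $1$ and vanishing moments of orders $1,\dots,n-1$. Put
$$\lambda=\delta x\kappa^k/4,\qquad \psi(y)=\lambda^{-1}\chi((y-x)/\lambda).$$
Taylor's formula gives
$$\Big|c_k(x)-\int\psi c_k\Big|\le Cx^{-1}\kappa^{nk}M_k(\sigma_1).$$
Since $\|\psi\|_{C^l}\le C\lambda^{-l-1}$, (6.6) yields $|c_k(x)|\le Cx^{-l-1}M_k(\sigma')$. This contradicts Proposition 7.

Thus $\Lambda(I_\psi,a)\ge\sigma$ on a residual set. Intersect these sets along a sequence $\sigma\uparrow1/(\pi a)$. ∎

## 7. Analytic integrals and the normalisation

**Lemma 9.** *Let $\Theta(\alpha,x,t)$ be holomorphic on $\Omega^+$. Suppose either that $0<a<1$ and $\Theta$ is bounded, or that $a=1$ and $\Theta=O(|x|+|t|)$. Then, for small $\delta>0$, the function*
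$$\alpha\longmapsto\int_0^\delta\Theta(\alpha,x,(2x)^\alpha)\,(2x)^{-\alpha}\,dx$$
*is real-analytic at $a$.*

*Proof.* For real $\alpha$, split $(0,\delta]$ into the intervals $g_\alpha^n\big((g_\alpha(\delta),\delta]\big)$. With $z_0=(x,(2x)^\alpha)$, the integral becomes
$$\sum_{n\ge0}\int_{g_\alpha(\delta)}^\delta\Theta(\alpha,z_n)\,\frac{J_n}{t_n}\,dx. \tag{7.1}$$
For complex $\alpha$, integrate along the straight segment. If $\delta$ is small and $\alpha$ is then close enough to $a$, we have $\operatorname{Re}t_0>0$ on this segment. By (2.2), $\operatorname{Re}t_n>0$ for all $n\ge0$. By Lemma 1, $(\alpha,z_n)\in\Omega^+$. So every term of (7.1) is holomorphic in one neighbourhood of $a$.

By Lemma 1, the terms are $O(n^{-\nu})$ in the first case and $O(n^{-2\nu}+n^{-1-\nu})$ in the second. Since $\nu$ is close to $1/a$, the series converges uniformly. ∎

Let $\psi$ be as in Theorem B(3). By Lemma 2, $\int_\delta^1\psi h_\alpha$ is analytic for $\alpha>0$. Three choices of $\Theta$ now give the following.

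**(a)** With $\Theta=\psi(x)\,tH^+$: the function $\int\psi h_\alpha$ is analytic on $(0,1)$. In particular, so is $Z$.

**(b)** With $\Theta=(\psi(x)-\psi(0))\,tH^+$: the function $\int(\psi-\psi(0))h_\alpha$ is analytic at $1$.

**(c)** With $\Theta=tH^+-\phi_\alpha(0)$, using (4.4): the function
$$Z(\alpha)-\frac{2^{-\alpha}\phi_\alpha(0)}{1-\alpha}$$
extends analytically across $1$. Since $\phi_1(0)>0$, the function $1/Z$ extends holomorphically to a neighbourhood of $(0,1]$, with a simple zero at $1$.

## 8. The endpoint $\alpha=0$

The constants above degenerate as $a\to0$, so this endpoint needs its own argument.

**Proposition 10.** *For every $b>0$, the curve $\alpha\mapsto h_\alpha\in\mathcal X_b$ is $C^\infty$ up to $\alpha=0$. The function $h_\alpha(x)$ is jointly $C^\infty$ on $[0,\infty)\times(0,1]$.*

*Proof.* Take $L=1$. Choose strictly decreasing sequences $r_k\in(3/8,3/4)$ and $\theta_k\in(3\pi/8,\pi/2)$, and let
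$$\Sigma_k=\{x\ne0:\ \operatorname{dist}(x,[0,1])<r_k,\ |\arg x|<\theta_k\}.$$
Then $E\cup(0,1]\subset\Sigma_k\subset D$, and $g_\alpha(\Sigma_k)\subset\Sigma_k$ by (3.1).

Call a family $(v_\alpha)$, defined for small $\alpha>0$, *tame on $\Sigma_k$* if each $v_\alpha$ is holomorphic there and
$$\limsup_{\alpha\downarrow0}\ \sup_{\Sigma_k}|x|^\eta|v_\alpha(x)|<\infty\qquad\text{for every }\eta>0.$$

*Step 1: $G_\alpha$ preserves tameness on $\Sigma_k$.* Let $0<\eta\le1/4$, $0\le\alpha\le\eta$, $x\in\Sigma_k$ and $x_n=g_\alpha^n(x)$. By (3.2), $|x_n|\ge|x_{n+1}|(1+c|x_{n+1}|^\eta)$. Hence $|x_{n+1}|^{-\eta}\ge|x_n|^{-\eta}+c_\eta$, with $c_\eta>0$ independent of $\alpha$, and so
$$|x_n|\le(|x|^{-\eta}+c_\eta n)^{-1/\eta}. \tag{8.1}$$
If $|v|\le|x|^{-\eta}$ on $\Sigma_k$, then (3.1) and (8.1) give
$$|G_\alpha v(x)|\le|x|^{-1}\sum_{n\ge0}|x_n|^{1-\eta}\le C|x|^{-2\eta}.$$

*Step 2: $\Gamma_\alpha^{-1}$ is bounded as $\alpha\downarrow0$.* By (3.1) and (8.1), $\sup_D|\gamma_n'|\le C(1+n)^{-4}$ for $\alpha\le1/4$. Each term in the series for $P_\alpha$ is norm continuous at $\alpha=0$, because $g_\alpha\to g_0$ locally uniformly on $V$ and $\gamma_n(D)$ stays in a fixed compact subset of $D$. Thus $\Gamma_\alpha^{-1}\to\Gamma_0^{-1}$. In particular $\phi_\alpha\to\phi_0$ in $\mathcal H$, and $h_\alpha\to h_0$ pointwise by dominated convergence.

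*Step 3: $\partial_\alpha^j\mathcal N_\alpha$ maps families tame on $\Sigma_{k-1}$ to families tame on $\Sigma_k$.* Put
$$y=g_\alpha(x),\qquad \ell=\log(2y),\qquad \tau=e^{\alpha\ell},\qquad \omega=(1+(1+\alpha)\tau)^{-1}.$$
Then $\mathcal N_\alpha v(x)=\omega\,v(y)$, and
$$\partial_\alpha\ell=-\tau\ell\omega,\qquad \partial_\alpha\tau=\tau(\ell+\alpha\,\partial_\alpha\ell),\qquad \partial_\alpha\omega=-\omega^2(\tau+(1+\alpha)\partial_\alpha\tau).$$
So $(\partial_\alpha^j\mathcal N_\alpha)v$ is a linear combination of the functions $(y\partial_y)^iv(y)$ with $i\le j$. The coefficients are polynomials in $\alpha,\ell,\tau,\omega$.

Here $\tau$ and $\omega$ are bounded, $|y|\asymp|x|$, and $\ell$ grows only logarithmically. For $y\in\Sigma_k$, a disc of radius $c|y|$ about $y$ lies in $\Sigma_{k-1}$. Cauchy's estimates prove the claim.

*Step 4: $h_\alpha^{(k)}:=\partial_\alpha^kh_\alpha$ extends to a family tame on $\Sigma_k$.* For $k=0$ this follows from Steps 1 and 2. For $k\ge1$, differentiate $h_\alpha=\mathcal N_\alpha h_\alpha+\phi_\alpha$ at a small $\alpha>0$:
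$$(I-\mathcal N_\alpha)h_\alpha^{(k)}=\phi_\alpha^{(k)}+w_\alpha,\qquad w_\alpha=\sum_{j=1}^k\binom kj(\partial_\alpha^j\mathcal N_\alpha)h_\alpha^{(k-j)}.$$
By induction and Step 3, $w_\alpha$ is tame on $\Sigma_k$.

By Proposition 4, $h_\alpha^{(k)}\in\mathcal X_{1/2}$. So (3.1) gives $\mathcal N_\alpha^nh_\alpha^{(k)}\to0$ pointwise on $(0,1]$, and therefore
$$h_\alpha^{(k)}=G_\alpha(\phi_\alpha^{(k)}+w_\alpha). \tag{8.2}$$
Apply $\mathcal B$, and use $\mathcal Bh_\alpha^{(k)}=\phi_\alpha^{(k)}$ and $\int\phi_\alpha^{(k)}=0$. This gives
$$\Gamma_\alpha\phi_\alpha^{(k)}=\mathcal BG_\alpha w_\alpha$$
on $[0,1]$, and hence on $D$. By Step 1, the right side is bounded in $\mathcal H$ as $\alpha\downarrow0$. By Step 2, so is $\phi_\alpha^{(k)}$. Now (8.2) and Step 1 complete the induction.

Thus every derivative $h_\alpha^{(k)}$ is bounded in every $\mathcal X_b$ as $\alpha\downarrow0$. Consequently each has a limit in $\mathcal X_b$, and the limit of $h_\alpha$ is $h_0$ by Step 2. This proves smoothness up to $0$. Cauchy's estimates on $\Sigma_k$ bound all mixed derivatives locally on $(0,1]$, which gives joint smoothness. ∎

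## 9. Proofs of the theorems

We first record the effect of multiplying by a scalar function $z$ that is holomorphic near $a$. If $\|v^{(k)}(\beta)\|\le Ck!M_k(\sigma)$ for all $k$, the Leibniz rule gives
$$\frac{\|(zv)^{(k)}(\beta)\|}{k!}\le C'M_k(\sigma)\sum_{j=0}^k\Big(\frac{C'}{\sigma\log(k+2)}\Big)^j\le C''M_k(\sigma), \tag{9.1}$$
uniformly for $\beta$ near $a$. So multiplication by $z$ preserves the Denjoy class. If $z(a)\neq0$, applying (9.1) to both $z$ and $1/z$ shows that it also preserves $\Lambda(\cdot,a)$.

**Proof of Theorem A.** Part 3 follows from Propositions 4, 8 and 10.

The function $Z\ge1$ is therefore $C^\infty$ on $[0,1)$, and it is analytic on $(0,1)$ by §7(a). By (9.1) and the embeddings $\mathcal X_b\subset L^p$ for $b<1/p$, the curve $\rho_\alpha\in L^p$ is $C^\infty$ on $[0,1/p)$. For the same reasons it is of Denjoy class on $(0,1/p)$, with $\Lambda(\rho,a)\le1/(\pi a)$.

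By Proposition 8 and (9.1), there is a smooth $\psi$ with $\Lambda(\mathcal R_\psi,a)\ge1/(\pi a)$. Since $|\mathcal R_\psi^{(k)}|\le\|\psi\|_\infty\|\partial_\alpha^k\rho_\alpha\|_{L^p}$, this proves part 2.

It remains to prove (1.1). Put $v=\partial_\alpha^k\rho_\alpha$, so that $\int v=0$. Differentiating $\mathcal L_\alpha\rho_\alpha=\rho_\alpha$ pointwise shows that the inner sum in (1.1) equals $v-\mathcal L_\alpha v$. The series thus telescopes, and we must show that $\mathcal L_\alpha^nv\to0$ in $L^p$.

We have $v\in\mathcal X_b$ for all $b>\alpha$, and $\rho_\alpha\asymp x^{-\alpha}$. So $v/\rho_\alpha\in L^m(\rho_\alpha dx)$ for every finite $m$. By Jensen's inequality, the operator $w\mapsto\mathcal L_\alpha(w\rho_\alpha)/\rho_\alpha$ is a contraction on each of these spaces. Hence $w_n=\mathcal L_\alpha^nv/\rho_\alpha$ is bounded in each of them.

By exactness, $w_n\to0$ in $L^1(\rho_\alpha dx)$. By interpolation, $w_n\to0$ in every $L^m(\rho_\alpha dx)$, and therefore in every $L^m(dx)$. Since $\rho_\alpha\in L^{p_1}$ for some $p_1>p$, Hölder's inequality gives $w_n\rho_\alpha\to0$ in $L^p$. ∎

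**Proof of Theorem B.** Part 1 follows from Theorem A with $1/p=1-1/q$.

For parts 2 and 3, write
$$\mathcal R_\psi(\alpha)=\psi(0)+\frac1{Z(\alpha)}\int_0^1(\psi-\psi(0))\,h_\alpha\,dx.$$
By §7(c) and Proposition 10, the function $1/Z$ is $C^\infty$ on $[0,1]$, analytic on $(0,1]$, and zero at $1$.

In part 2, integration against $\psi-\psi(0)$ is a bounded functional on $\mathcal X_b$ for $1<b<1+\eta$. So Theorem A(3) and (9.1) give the claim.

In part 3, the integral is analytic on $(0,1]$ by §7(a) and (b). For the Lyapunov exponent, apply Lemma 9 to $\Theta=\log(1+(1+\alpha)t)\,tH^+$ on $(0,\delta]$, apply Lemma 2 on $[\delta,1]$, and divide by $Z$.

For part 4, intersect the residual sets of Proposition 8 over all rational $a\in(0,1)$. For $\psi$ in this intersection, (9.1) gives $\Lambda(\mathcal R_\psi,a)>0$ at every such $a$. The set of points at which $\mathcal R_\psi$ is analytic is open and contains no rational number, so it is empty. ∎
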